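\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\A}{\mathcal A(p;q)}
\newcommand{\B}{\mathcal B(p;q)}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title{Real Spectral Triples on Generalized Weyl Algebras\\ and $q$-Deformation of All Metrics on the Two-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
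\maketitle

\begin{abstract}
It is proven that every smooth Riemannian metric on the two-sphere is the classical limit of a family of real even spectral triples on the standard Podle\'s spheres. These triples satisfy the order-zero and order-one conditions exactly, with no twist, and they satisfy Poincar\'e duality. As $q\to1$ they converge both in the norm resolvent sense and in the quantum Gromov--Hausdorff distance. Up to a constant factor, all of them are inner fluctuations of the D\k{a}browski--Sitarz triple. Brzezi\'nski's algebraic Dirac operators on the generalized Weyl algebras $\B$ are shown to be fluctuations of the same kind. Consequently they define real spectral triples and compact quantum metric spaces, which answers a question of Brzezi\'nski. In the elliptic case their classical limits are computed to be explicit surfaces of revolution.

\medskip\noindent
{\em Mathematics Subject Classification:} 58B34; 58B32; 46L87
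\end{abstract}

\section{Introduction}

The generalized Weyl algebras \cite{Bav} denoted by $\B$, where $p$ is a polynomial and $q$ is a number, are coordinate algebras of noncommutative surfaces. They include the standard Podle\'s sphere \cite{Pod}, for which $p(z)=1-z$, and the quantum teardrops \cite{BF}. Using a method of Beggs and Majid \cite{BM}, Brzezi\'nski \cite{Brz} equipped them with algebraic Dirac operators and asked whether these give real spectral triples in the sense of Connes \cite{Con}. Behind this stands a wider question: which Riemannian surfaces survive $q$-deformation as real spectral triples?

The round sphere does. Its deformation was constructed by D\k{a}browski and Sitarz \cite{DS}, and Poincar\'e duality for it was studied by Wagner \cite{Wag}. Aguilar and Kaad \cite{AK} proved that it is a compact quantum metric space, and Aguilar, Kaad and Kyed \cite{AKK} proved that it converges to the round sphere as $q\to1$. These results rest on the ${\rm SU}_q(2)$-symmetry, and there were reasons to regard the symmetry as indispensable. By a theorem of Hawkins \cite{Haw}, flat tori and round spheres are the only closed oriented surfaces whose differential forms have a noncommutative deformation compatible with the metric. The usual conformal rescaling of a noncommutative Dirac operator requires a twist of the reality conditions \cite{BCDS}. For quantum weighted projective lines, spectral triples with a prescribed spectrum were built in \cite{Har}, while real spectral triples on teardrops were proposed as a problem in \cite{SV}.

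The main result of this paper, Theorem~\ref{thm.main}, is that {\em every} smooth metric on $S^2$ has a $q$-deformation as a real spectral triple. The algebra, the Hilbert space, the grading and the real structure are those of D\k{a}browski and Sitarz, and only the Dirac operator depends on the metric. As $q\to1$, the resolvents converge in norm, so that all eigenvalues converge with the correct multiplicities, and the quantum metric spaces converge in Rieffel's distance \cite{Rie2}. The last statement extends the convergence theorem of \cite{AKK} from the round metric to all metrics.

We start by showing that Brzezi\'nski's operator is the commutator with a weighted shift, acting on Hilbert--Schmidt operators. For the Podle\'s sphere this shift is the quantum stereographic coordinate $w$ (cf.\ \cite{CHZ}), and for other $p$ it is a compact perturbation of $w$. This answers the question of \cite{Brz}; see Theorem~\ref{thm.triple}. Next, in Theorem~\ref{thm.metrics}, we show that the classical counterparts $w+\omega$ of bounded perturbations of $w$ produce all metrics on $S^2$, up to scale. The main difficulty lies in passing to the limit. The perturbation of the Dirac operator has norm of order $(1-q)^{-1}$ and it changes the principal symbol of the limit, so perturbation theory does not apply, and one has to exclude spurious low-lying states with no classical counterpart. This is done in Theorem~\ref{thm.est} by elliptic estimates that are uniform in $q$.

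Dirac operators given by commutators are familiar from matrix geometries \cite{Bar} and quantum discs \cite{KM}. The idea that a noncommutative gauge field acts semiclassically as a change of metric comes from the physics literature \cite{Riv,Ste,KS}, where it is derived by formal expansion. The relation between a metric, a Poisson bracket and a flat coordinate used in Section~\ref{sec.metrics} appears in \cite{Haw}.

Throughout, algebras are complex and unital, $0<q<1$, and $\hbar:=q^{-1}-q$.

\section{Preliminaries}

We first recall the objects introduced in \cite{Brz}.

\begin{Definition}
Let $p$ be a real polynomial. The $*$-algebra $\A$ is generated by $x_\pm$, $z_\pm$, with $x_-^*=x_+$, $z_-^*=z_+$ and relations
\begin{gather*}
z:=z_+z_-=z_-z_+,\qquad x_-z_\pm=qz_\pm x_-,\qquad x_+x_-=p(z),\qquad x_-x_+=p(q^2z).
\end{gather*}
It is graded by $|x_\pm|=|z_\pm|=\pm1$, and $\B$ is its degree-zero part. We say that $p$ is {\em admissible} if $p(0)=1$, $p(1)=0$ and $p(q^{2n})>0$ for all $n\geq1$.
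\end{Definition}

Every polynomial with $p(0)>0$ and with a positive root becomes admissible after a rescaling of generators which moves the smallest positive root to~1. This covers the quantum teardrops. If $p(0)\neq0$, these two conditions are also necessary for $\A$ to have a bounded $*$-representation that is faithful on $\B$. Indeed, the relations force the top of the spectrum of $z$ to be a root of $p$, and if $p(0)<0$, then they force $z$ to be invertible and $x_+$ to be nilpotent.

Put $c(z)=q\,\frac{p(q^2z)-p(z)}{(q^2-1)z}$. By \cite[Theorem 3.1]{Brz} there are linear maps $\partial_\pm$ of $\A$, of degrees $\mp2$, such that $\partial_\pm(ab)=q^{|b|}\partial_\pm(a)b+a\partial_\pm(b)$ and
\begin{align*}
\partial_+(x_-)=\partial_+(z_-)&=0,&\partial_+(x_+)&=c(z)z_-,&\partial_+(z_+)&=x_-,\\
\partial_-(x_+)=\partial_-(z_+)&=0,&\partial_-(x_-)&=qc(z)z_+,&\partial_-(z_-)&=qx_+.
\end{align*}
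On the spinor module $\mathcal S=\A_{-1}\oplus\A_1$, the Dirac operator and the real structure of \cite[Section 5]{Brz} are
\begin{gather*}
D_{\rm alg}(a,b)=q^{-1}(-\partial_+b,\partial_-a),\qquad J_{\rm alg}(a,b)=(-q^{-1/2}b^*,q^{1/2}a^*).
\end{gather*}
Here we have fixed the free constants in \cite{Brz}; other choices rescale $D_{\rm alg}$ and the two summands of~$\mathcal S$.

Let $e_0,e_1,\ldots$ be the standard basis of $\ell^2$, put $e_{-1}=0$, and define
\begin{gather*}
Se_n=e_{n-1},\qquad te_n=q^ne_n,\qquad s=S(1-t^2)^{1/2},\qquad w=st^{-1}.
\end{gather*}
Products involving the unbounded band matrices $w$, $w^*$, $t^{-1}$ are understood as products of infinite matrices. We have
\begin{gather}\label{rel}
st=qts,\quad s^*s=1-t^2,\quad ss^*=1-q^2t^2,\quad w^*w=t^{-2}-1,\quad ww^*=q^{-2}t^{-2}-1.
\end{gather}
We write $s^{(k)}=s^k$ and $s^{(-k)}=(s^*)^k$ for $k\geq0$. Let $\cF$ denote the matrices with finitely many non-zero entries, $\cK$ the compact operators, and $\cK^+=\cK+\C1$. Let $\HS$ be the Hilbert--Schmidt operators, with the inner product $\langle\xi,\eta\rangle=(1-q^2)\operatorname{Tr}(\xi^*\eta)$ and norm $\|\cdot\|_2$.

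For an admissible $p$, the formulae $\rho(z_\pm)=t$, $\rho(x_-)=Sp(t^2)^{1/2}$ define a $*$-representation of $\A$. It is injective on each homogeneous component, since it maps the monomials $x_\pm^kz_+^mz_-^l$ of a fixed degree to linearly independent matrices. The closure of $\rho(\B)$ is $\cK^+$. The Jackson integral
\begin{gather*}
\varphi(a)=(1-q^2)\operatorname{Tr}\big(\rho(a)t^2\big),\qquad a\in\B,
\end{gather*}
vanishes on all monomials that are not polynomials in $z$. Since $p(1)=0$, it also vanishes on $q^2p(q^2z)f(q^2z)-p(z)f(z)$, so it factors through the integral of \cite[Proposition 4.7]{Brz}. We give each summand of $\mathcal S$ the inner product $\varphi(a^*a')$.

\begin{Definition}
A {\em real spectral triple} (even, of ${\rm KO}$-dimension two) consists of a $*$-algebra of bounded operators on a Hilbert space, a self-adjoint operator $D$ with compact resolvent, a grading $\gamma$ commuting with the algebra, and an anti-unitary $J$. Elements $a$, $b$ of the algebra must preserve the domain of $D$ and have bounded commutators with $D$, and
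\begin{gather*}
D\gamma=-\gamma D,\quad J^2=-1,\quad JD=DJ,\quad J\gamma=-\gamma J,\quad [a,JbJ^{-1}]=[[D,a],JbJ^{-1}]=0.
\end{gather*}
It satisfies {\em Poincar\'e duality} if the form $(e,e')\mapsto\langle[D],e\,Je'J^{-1}\rangle$, given by the index pairing, is unimodular on $K_0$ of the norm closure of the algebra.
\end{Definition}

A densely defined $*$-invariant seminorm $L$ on a $C^*$-algebra, with kernel $\C1$, defines a {\em compact quantum metric space} if $\sup\{|\phi(a)-\psi(a)| : L(a)\leq1\}$ metrizes the weak$^*$ topology on states. This holds if and only if the unit ball of $L$ is totally bounded modulo scalars \cite[Theorem 1.8]{Rie1}. The {\em quantum Gromov--Hausdorff distance} \cite{Rie2} between two such spaces is the infimum of the Hausdorff distances between their state spaces, taken over all such seminorms on the direct sum of the self-adjoint parts that have the given seminorms as quotients.

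\section{Real spectral triples on $\B$}

In this section $q$ is fixed. On $H=\HS\oplus\HS$ we let bounded operators act by left multiplication, and we set
\begin{gather*}
\gamma(\xi_+,\xi_-)=(\xi_+,-\xi_-),\qquad J(\xi_+,\xi_-)=(-\xi_-^*,\xi_+^*).
\end{gather*}
For a bounded operator $\omega$ on $\ell^2$, put $W=w+\omega$, and let $D_\omega$ be the closure of the symmetric operator
\begin{gather}\label{dirac}
(\xi_+,\xi_-)\longmapsto\hbar^{-1}\big([W,\xi_-],[W^*,\xi_+]\big),\qquad \xi_\pm\in\cF.
\end{gather}
Let $\Lip$ be the $*$-algebra of all $a\in\cK^+$ for which $[w,a]$ and $[w^*,a]$ are bounded, and put
\begin{gather*}
L_\omega(a)=\hbar^{-1}\max\big(\|[W,a]\|,\|[W^*,a]\|\big),\qquad a\in\Lip.
\end{gather*}

\begin{Lemma}\label{lem.inner}
Let $p$ be admissible. Then $\omega_p:=\rho(x_-)t^{-1}-w$ is compact. The map $\iota(a,b)=(\rho(a)t,\rho(b)t)$ is an isometric $\B$-module map of $\mathcal S$ onto a core of $D_{\omega_p}$, and $\iota D_{\rm alg}=D_{\omega_p}\iota$.
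\end{Lemma}

\begin{proof}
The operator $\omega_p$ is a weighted shift with weights $q^{-n}\big(p(q^{2n})^{1/2}-(1-q^{2n})^{1/2}\big)=O(q^n)$. The map $\iota$ is isometric by the definition of $\varphi$. For $W=\rho(x_-)t^{-1}$ and homogeneous $a$,
\begin{gather}\label{inner}
\hbar\rho(\partial_+a)=\rho(a)W-q^{|a|}W\rho(a),\qquad
\hbar\rho(\partial_-a)=q^2\big(q^{|a|}W^*\rho(a)-\rho(a)W^*\big),
\end{gather}
because both sides obey the same twisted Leibniz rule and agree on the four generators. Since $Wt=qtW$ and $W^*t=q^{-1}tW^*$, it follows that $\iota D_{\rm alg}\iota^{-1}$ is given by the formula \eqref{dirac}. It remains to show that $\iota(\mathcal S)$ and $\cF\oplus\cF$ have the same closure in the graph norm of this formula.

For $f\in C^1[0,1]$, the commutators of $f(t^2)$ with $W$ and $W^*$ are weighted shifts with weights $O(q^{-n})\big(f(q^{2n})-f(q^{2n-2})\big)$, so their norms are $O(\|f\|_{C^1})$. As $\iota(\mathcal S)$ is stable under left multiplication by polynomials in $t^2$, its graph closure is stable under all such $f(t^2)$, and in particular under the projections onto $\C e_n$. Each summand of $\iota(\mathcal S)$ contains, for every diagonal, a matrix whose support is exactly that diagonal. Hence the graph closure contains $\cF\oplus\cF$.

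Conversely, a component $\xi$ of an element of $\iota(\mathcal S)$ is a band matrix with entries $O(q^n)$ in the $n$-th row. Let $\chi_ke_n=\max(0,1-n/k)e_n$. Then $\chi_k\xi\in\cF$ and $\chi_k\to1$ strongly. The matrices $[W,\chi_k]\xi$ and $[W^*,\chi_k]\xi$ have $O(k)$ non-zero entries, each of size $O(1/k)$, so they tend to zero in $\HS$. Thus $\chi_k\xi\to\xi$ in the graph norm.
\end{proof}

For $p(z)=1-z$ we have $\omega_p=0$, and $D_0$ is the D\k{a}browski--Sitarz operator \cite{DS,Maj}. In this case we write $\iota(\mathcal S)=\cP=\cP_+\oplus\cP_-$. A basis of $\cP_\pm$ is formed by the monomials
\begin{gather}\label{monomials}
s^{(k)}t^{2n-|k|},\qquad n\geq1,\quad |2k\mp1|\leq2n-1.
\end{gather}
Let $\cP^m\subset\cP$ be spanned by those with $n\leq m$. We rederive the spectrum of $D_0$ in the form needed later.

\begin{Lemma}\label{lem.spec}
The operator $D_0$ is self-adjoint. The space $\cP^n\ominus\cP^{n-1}$ has dimension $4n$, it is invariant under $D_0$, and $|D_0|$ acts on it as the scalar $(q^{-n}-q^n)/\hbar\geq n$.
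\end{Lemma}

\begin{proof}
For a monomial $\xi$ in \eqref{monomials}, we have $w\xi=q^{2n}\xi w$ if $k\geq0$, and $\xi w^*=q^{2n}w^*\xi$ if $k\leq0$. By \eqref{rel}, both $[w^*,[w,\xi]]$ and $[w,[w^*,\xi]]$ are therefore equal to $(q^{-n}-q^n)^2\xi$ plus a multiple of $\xi t^{-2}$. Thus $D_0^2$ is triangular on $\cP$, with the stated diagonal. As $D_0$ is symmetric, the spaces $\cP^n\ominus\cP^{n-1}$ are the eigenspaces of $D_0^2$ in $\cP$, and so they are $D_0$-invariant. Hence $D_0$ has an orthonormal basis of eigenvectors.
\end{proof}

Since $D_0=D_0^*$, its domain consists of all $\xi\in H$ for which the matrices $[w,\xi_-]$ and $[w^*,\xi_+]$ are in $\HS$. The next lemma is a version, uniform in $q$, of the compactness theorem of \cite{AK}. We write $a^{[k]}$ for the part of a matrix $a$ formed by the entries $a_{n,n+k}$.

\begin{Lemma}\label{lem.ball}
Let $\kappa=\hbar/\log(1/q)$. There are numbers $\varepsilon_M\to0$, independent of $q$, such that for all $a\in\Lip\cap\cK$ with $L_0(a)\leq1$:
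\begin{enumerate}
\item[$(1)$] $\big\|a-\sum_{|k|\leq M}\big(1-\frac{|k|}{M+1}\big)a^{[k]}\big\|\leq\kappa\varepsilon_M$.
\item[$(2)$] For $k\geq0$, $a^{[k]}=F_k(\arccos t)S^k$, where $F_k$ is a $\kappa$-Lipschitz function on $[0,\pi/2]$ with $F_k(\pi/2)=0$. If $k\geq1$, then $|F_k(0)|\leq\kappa\arccos q$.
\end{enumerate}
In particular, the set of all such $a$ is totally bounded.
\end{Lemma}

\begin{proof}
(1) For $K=t^{-2}=1+w^*w$ we have, entry by entry,
\begin{gather*}
[K,a]=K^{1/2}s^*[w,a]+[w^*,a]sK^{1/2},\qquad [\log K,a]=\int_0^\infty(K+\lambda)^{-1}[K,a](K+\lambda)^{-1}d\lambda.
\end{gather*}
Since $\|K^{1/2}(K+\lambda)^{-1}\|\leq1/(2\sqrt\lambda)$ and $\|(K+\lambda)^{-1}\|\leq1/(1+\lambda)$, we obtain $\|[\log K,a]\|\leq\pi\hbar$. For $Ne_n=ne_n$ this means that $\|[N,a]\|\leq\pi\kappa/2$, so $\|e^{i\theta N}ae^{-i\theta N}-a\|\leq\pi\kappa|\theta|/2$. Integration against the Fej\'er kernel gives (1).

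(2) Put $\alpha_n=a_{n,n+k}$ and $\vartheta_n=\arccos q^n$. The weights of $w$ are $w_n=\tan\vartheta_n$, and $\vartheta_{n+1}-\vartheta_n\geq\log(1/q)/w_{n+1}$ by the mean value theorem. The numbers
\begin{gather*}
w_{n+1}\alpha_{n+1}-w_{n+k+1}\alpha_n,\qquad w_{n+1}\alpha_n-w_{n+k+1}\alpha_{n+1}
\end{gather*}
are entries of $[w,a]$ and $[w^*,a]$. Subtracting them we find $|\alpha_{n+1}-\alpha_n|\leq\hbar/w_{n+1}\leq\kappa(\vartheta_{n+1}-\vartheta_n)$. For $k\geq1$, $-w_k\alpha_0$ is an entry of $[w^*,a]$, so $|\alpha_0|\leq\hbar/w_1\leq\kappa\vartheta_1$. Finally $\alpha_n\to0$, as $a$ is compact. Define $F_k$ by linear interpolation of $F_k(\vartheta_n)=\alpha_n$.

The last statement follows from (1), from (2) applied to $a$ and $a^*$, and from the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{Theorem}\label{thm.triple}
Let $\omega$ be a bounded operator on $\ell^2$ and let $p$ be admissible. Then:
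\begin{enumerate}
\item[$(1)$] $(\Lip,H,D_\omega,\gamma,J)$ is a real spectral triple. It satisfies Poincar\'e duality, and $(1+D_\omega^2)^{-r}$ is of trace class for all $r>0$.
\item[$(2)$] If $\omega\in\cK^++\C s^2$, then $D_\omega$ is an inner fluctuation $D_0+\mathbb A+J\mathbb AJ^{-1}$, where $\mathbb A=\mathbb A^*$ is a norm limit of one-forms $\sum a_i[D_0,b_i]$ over the Podle\'s sphere.
\item[$(3)$] $D_{\rm alg}$ is essentially self-adjoint. Its closure $D_{\omega_p}$ defines a real spectral triple on $\B$ with the properties in $(1)$ and $(2)$, and $J$ is the anti-unitary part of $J_{\rm alg}$.
\item[$(4)$] $(\cK^+,L_{\omega_p})$ is a compact quantum metric space.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) The difference $D_\omega-D_0$ is bounded and symmetric. Self-adjointness, compactness of the resolvent and summability thus follow from Lemma~\ref{lem.spec}. By the description of the domain, $a\in\Lip$ preserves it, and
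\begin{gather*}
[D_\omega,a](\xi_+,\xi_-)=\hbar^{-1}\big([W,a]\xi_-,[W^*,a]\xi_+\big).
\end{gather*}
In particular $\|[D_\omega,a]\|=L_\omega(a)$. The operator $JbJ^{-1}$ is the right multiplication by $b^*$, so it commutes with $a$ and $[D_\omega,a]$. The relation $JD_\omega=D_\omega J$ follows from $[W,\xi]^*=-[W^*,\xi^*]$, and the other signs are clear.

The index pairing is unchanged by a bounded perturbation, so we compute it for $\omega=0$. The group $K_0(\cK^+)$ has the basis $1$, $e$, where $e$ is the projection onto $\C e_0$. The operator $[w,\cdot\,]$ is invertible on $\HS$, and its compression to the one-dimensional space $e\,\HS\,e$ has index~0. Since $ewe=0$, its compressions to $\HS\,e$ and $e\,\HS$ are $\xi\mapsto w\xi$ and $\xi\mapsto-\xi w$, of indices $1$ and $-1$. The form is therefore unimodular.

(2) Scalars do not affect \eqref{dirac}, so let $\omega\in\cK+\C s^2$. The formula holds with $\mathbb A=\hbar^{-1}\left(\begin{smallmatrix}0&\omega\\ \omega^*&0\end{smallmatrix}\right)$. By \eqref{inner} and \cite[Theorem 5.1]{Brz}, the one-forms over the Podle\'s sphere are all the off-diagonal matrices with entries in $\rho(\mathcal A(1-z;q)_{\mp2})$. The closure of $\rho(\mathcal A(1-z;q)_{-2})$ contains $s^2$ and $t^2\cK$, and hence it contains $\omega$.

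(3) By \eqref{inner}, $\rho(\B)\subset\Lip$, so Lemma~\ref{lem.inner} and parts (1), (2) apply. Moreover $\iota J_{\rm alg}\iota^{-1}=J\Delta$, where $\Delta(\xi_+,\xi_-)=(q^{1/2}t\xi_+t^{-1},q^{-1/2}t\xi_-t^{-1})$ is a positive operator.

(4) Suppose that a matrix $a$ commutes with $W=w+\omega_p$ and $W^*$. Then $ae_0\in\ker W=\C e_0$, and since $e_n$ is a multiple of $(W^*)^ne_0$, $a$ is a scalar. We have $L_0(a)\leq L_{\omega_p}(a)+2\hbar^{-1}\|\omega_p\|\|a\|$, so by Lemma~\ref{lem.ball} it suffices to bound $\|a\|$ by a multiple of $L_{\omega_p}(a)$ for compact $a$. If this fails, there are compact $a_i$ with $\|a_i\|=1$ and $L_{\omega_p}(a_i)\to0$. By Lemma~\ref{lem.ball} a subsequence converges in norm. The limit is compact and commutes with $W$ and $W^*$, so it is zero, a contradiction.
\end{proof}

\section{Metrics on the two-sphere}\label{sec.metrics}

In this section we describe the classical version of the operators $D_\omega$, and we use the same letters for the classical versions of $w$, $s$ and $t$. Thus $w$ is the coordinate on $S^2=\C\cup\{\infty\}$, $t=(1+|w|^2)^{-1/2}$ and $s=wt$. We put $\zeta=1/w$ and
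\begin{gather*}
\{f,f'\}=t^{-2}(\partial_wf\,\partial_{\bar w}f'-\partial_{\bar w}f\,\partial_wf'),\qquad \mu=\pi^{-1}t^2\,d^2w,\qquad H^{\rm cl}=L^2(\C,\mu)\oplus L^2(\C,\mu),
\end{gather*}
where $d^2w$ is the Euclidean area form.

\begin{Definition}
A {\em potential} is a function $\omega=f_0+s^2f_1$ on $\C$, where $f_0,f_1\in C^\infty(S^2)$. Put $W=w+\omega$ and
\begin{gather*}
h=\{W,\overline W\}=t^{-2}\big(|\partial_wW|^2-|\partial_{\bar w}W|^2\big).
\end{gather*}
The potential is {\em elliptic} if $h>0$ on $\C$. In this case $D_\omega^{\rm cl}$ denotes the closure in $H^{\rm cl}$ of
\begin{gather*}
(\xi_+,\xi_-)\longmapsto\big(\{W,\xi_-\},\{\overline W,\xi_+\}\big),\qquad\xi_\pm\in C_c^\infty(\C).
\end{gather*}
\end{Definition}

\begin{Theorem}\label{thm.metrics}
\leavevmode
\begin{enumerate}
\item[$(1)$] If $\omega$ is elliptic, then $W$ is a diffeomorphism of $\C$, and $g_\omega=4h^{-2}|dW|^2$ extends to a smooth metric on $S^2$. A $C(S^2)$-linear unitary identifies the Dirac operator of $g_\omega$ with $D^{\rm cl}_\omega$. In particular, $D^{\rm cl}_\omega$ is self-adjoint.
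\item[$(2)$] Every smooth metric on $S^2$ is isometric to $\lambda^2g_\omega$ for some elliptic potential $\omega$ and some constant $\lambda>0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Since $\omega$ is bounded, $W$ is a proper local diffeomorphism of $\C$, and hence a diffeomorphism. The function $\zeta\omega=\zeta f_0+\bar\zeta f_1/(1+|\zeta|^2)$ is smooth near $\infty$ and vanishes there. So $Z=1/W=\zeta/(1+\zeta\omega)$ is a smooth coordinate near $\infty$, and $|Z|^2/|\zeta|^2$ is smooth and positive. Consequently
\begin{gather*}
\frac{d^2W}{h}=\pi\mu=\frac{d^2\zeta}{|\zeta|^2(1+|\zeta|^2)}=m\,\frac{d^2Z}{|Z|^2}
\end{gather*}
with $m$ smooth and positive. Thus $h^{-1}=m|Z|^2$, and $g_\omega=4m^2|dZ|^2$ is a smooth metric near $\infty$.

By conformal covariance, the Dirac operator of $g_\omega$ over $\C$ is
\begin{gather*}
h^{3/2}\begin{pmatrix}0&\partial_{\overline W}\\-\partial_W&0\end{pmatrix}h^{-1/2}\qquad\text{on}\quad L^2(\C,4h^{-2}d^2W)\otimes\C^2.
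\end{gather*}
Multiplication by a constant multiple of $h^{-1/2}$ is a unitary onto $H^{\rm cl}$. It transforms the two entries into $h\partial_{\overline W}=\{W,\cdot\,\}$ and $-h\partial_W=\{\overline W,\cdot\,\}$. Smooth spinors supported away from a point are dense in the first Sobolev space of a closed surface, so they form a core.

(2) We adapt Moser's argument \cite{Mos} to area forms with a pole. By uniformization we may assume that the metric is $g=4k^{-2}|dw|^2$, with $k$ a positive function. Near $\infty$ it equals $4m_1^2|d\zeta|^2$, where $m_1$ is smooth and positive, and after rescaling $w$ we have $m_1=1$ at $\zeta=0$. Consider the area forms $\nu_0=t^2d^2w$ and $\nu_1=k^{-1}d^2w$ on $\C$, and put $\nu_\tau=(1-\tau)\nu_0+\tau\nu_1$. Near $\infty$, with $\zeta=re^{i\theta}$,
\begin{gather*}
\nu_\tau=m_\tau\,\frac{dr\wedge d\theta}{r},\qquad m_\tau\text{ smooth and positive},\qquad m_\tau(0)=1.
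\end{gather*}
The function $b(\zeta)=\int_0^1(m_1-m_0)(\tau\zeta)\,d\tau/\tau$ is smooth near $\zeta=0$, and $d(b\,d\theta)=\nu_1-\nu_0$ there. Let $\chi$ be a cut-off function equal to 1 near $\infty$. The form $d(\chi\,d\theta)$ has compact support in $\C$ and a non-zero integral. So, for a suitable constant $b_0$, the compactly supported form $\nu_1-\nu_0-d(\chi(b+b_0)d\theta)$ has integral zero, and hence it has a compactly supported primitive. Therefore $\nu_1-\nu_0=d\beta$ on $\C$, where $\beta=(b+b_0)d\theta$ near $\infty$.

The vector field $\mathsf v_\tau$ defined by $\nu_\tau(\mathsf v_\tau,\cdot\,)=-\beta$ equals $-m_\tau^{-1}(b+b_0)\,r\partial_r$ near $\infty$, so it is smooth on $S^2$. Its flow at time one is a diffeomorphism $\psi$ of $S^2$ with $\psi^*\nu_1=\nu_0$. Near $\infty$ it has the form $\zeta\mapsto\zeta e^{f(\zeta)}$, with $f$ smooth and real. Put $\lambda=e^{f(0)}$ and $W=\lambda\,w\circ\psi$. The equality $\psi^*\nu_1=\nu_0$ gives $h:=\{W,\overline W\}=\lambda^2k\circ\psi>0$, whence $\psi^*g=4\lambda^2h^{-2}|dW|^2$. Finally, write $e^{f(0)-f}-1=\zeta a+\bar\zeta\bar a$ with $a$ smooth. Near $\infty$,
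\begin{gather*}
W-w=a+s^2(1+|\zeta|^2)\bar a,
\end{gather*}
so $W-w$ is a potential.
\end{proof}

\section{Symbols and uniform estimates}

In this section $q$ varies in $[1/2,1)$. A {\em family} $a=(a_q)$ is a uniformly bounded collection of operators on $\ell^2$, and it is {\em null} if $\|a_q\|\to0$ as $q\to1$. We often omit the index $q$. Let $\cC$ be the $C^*$-algebra of families generated by $1$, $s$, $t$ and the null families. The functions $s$, $t$ of Section~\ref{sec.metrics} identify $\C$ with the interior of the hemisphere
\begin{gather*}
Y=\{(s,t)\in\C\times[0,1] : |s|^2+t^2=1\},
\end{gather*}
and $S^2$ is obtained from $Y$ by collapsing the boundary $\partial Y=\{t=0\}$ to $\infty$.

\begin{Lemma}\label{lem.symbol}
There is a surjective $*$-homomorphism $\sigma\colon\cC\to C(Y)$ such that $\sigma(s)=s$, $\sigma(t)=t$ and
\begin{gather*}
\lim_{q\to1}\|a_q\|=\|\sigma(a)\|_\infty,\qquad\lim_{q\to1}\langle t,a_qt\rangle=\int_\C\sigma(a)\,t^2\mu.
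\end{gather*}
\end{Lemma}

\begin{proof}
By \eqref{rel} and Gelfand theory, $C(Y)$ maps onto the quotient of $\cC$ by the null families. Let $f\in C(Y)$ be mapped to the class of $a$. The functionals $\langle t,\cdot\,t\rangle$ are states, and
\begin{gather*}
\langle t,s^{(k)}t^j\,t\rangle=\delta_{k0}\frac{1-q^2}{1-q^{j+2}}\longrightarrow\frac{2\delta_{k0}}{j+2}=\int_\C s^{(k)}t^j\,t^2\mu.
\end{gather*}
By density, $\langle t,a_qt\rangle\to\int ft^2\mu$. Apply this to $b^*a^*ab$ and $b^*b$, for all $b\in\cC$. As $t^2\mu$ has full support in $Y$, we obtain $\liminf\|a_q\|\geq\|f\|_\infty$. On the other hand, $\limsup\|a_q\|$ is the norm of the class of $a$, which is at most $\|f\|_\infty$. So $f$ is determined by $a$, and we put $\sigma(a)=f$.
\end{proof}

Define self-adjoint families $X=(X_1,X_2,X_3)$ by $X_1+iX_2=st$ and $X_3=t^2$. They generate the Podle\'s sphere. Their symbols give a smooth embedding of $S^2$ in $\R^3$ which sends $\infty$ to $0$.

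\begin{Definition}
A family is {\em smooth} if it lies in the $*$-subalgebra of $\cC$ generated by the integrals $\int e^{ik\cdot X}d\nu(k)$, where $\nu$ is a complex measure on $\R^3$ with finite absolute moments of all orders. A {\em quantum potential} is a family $\omega=f_0+s^2f_1$ with $f_0$, $f_1$ smooth. It is {\em elliptic} if the potential $\sigma(\omega)$ is.
\end{Definition}

A smooth function on $S^2$ extends to an element of $C_c^\infty(\R^3)$, so by Fourier inversion it is the symbol of a smooth family. Hence every potential is the symbol of a quantum potential. Smooth functions of a single $X_j$ are smooth families. Note also that $\omega_q\in\cK^++\C s^2$ for every quantum potential $\omega$.

Let $\cE$ be the completed projective tensor product of $\cC$ and $\cC^{\rm op}$. For each $q$, this Banach algebra acts contractively on the bounded operators and on $\HS$ by $(a\otimes b)\xi=a_q\xi b_q$. The symbol of $E\in\cE$ is the continuous function on $Y\times Y$ determined by $\sigma(a\otimes b)(y,y')=\sigma(a)(y)\sigma(b)(y')$. Consider the left ideal
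\begin{gather*}
\cI=\cE(t\otimes1)+\cE(1\otimes t).
\end{gather*}
It is stable under the anti-linear automorphism $(a\otimes b)^\sharp=b^*\otimes a^*$, and the symbols of its elements vanish on $\partial Y\times\partial Y$. The following lemma provides an exact chain rule and an exact relation between the two derivatives of an operator.

\begin{Lemma}\label{lem.chain}
For $\xi\in\Lip$, write $u=\hbar^{-1}[w,\xi]$ and $v=\hbar^{-1}[w^*,\xi]$.
\begin{enumerate}
\item[$(1)$] For every quantum potential $\omega$ there are $P,Q\in\cI$ such that, for all $q$ and $\xi$,
\begin{gather}\label{chain}
\hbar^{-1}[\omega,\xi]=Pu+Qv,\qquad\hbar^{-1}[\omega^*,\xi]=Q^\sharp u+P^\sharp v,
\end{gather}
and, for all $y,y'\in\C$,
\begin{gather}\label{chain.cl}
\sigma(\omega)(y)-\sigma(\omega)(y')=\sigma(P)(y,y')\,(y-y')+\sigma(Q)(y,y')\,(\bar y-\bar y').
\end{gather}
\item[$(2)$] $Uv=Vu$, where $U=qs\otimes t-t\otimes s$ and $V=s^*\otimes t-qt\otimes s^*$ belong to $\cI$.
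\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The second equality in \eqref{chain} follows from the first one by taking adjoints. Consider the set of all $\omega\in\cC$ for which $P,Q\in\cI$ with these properties exist. It is closed under adjoints, and it is an algebra because $[ab,\xi]=a[b,\xi]+[a,\xi]b$ and $\cI$ is a left ideal. From $t^{-2}=1+w^*w$, $st=wt^2$ and $s^2=q\,st\,w$ we compute in turn
\begin{align*}
\hbar^{-1}[t^2,\xi]&=-ts^*\,u\,t^2-t^2\,v\,st,\\
\hbar^{-1}[st,\xi]&=(1-ss^*)\,u\,t^2-st\,v\,st,\\
\hbar^{-1}[s^2,\xi]&=(1-ss^*)\,u\,ts+q\,st\,u-st\,v\,s^2.
\end{align*}
All the coefficients lie in $\cI$. The same computation at $q=1$, with left and right multiplication replaced by evaluation at $y$ and $y'$, gives \eqref{chain.cl}. So the set contains $s^2$ and the $X_j$. Let $P_j$, $Q_j$ be the coefficients for $X_j$. By Duhamel's formula, and its scalar version for \eqref{chain.cl}, the family $\int e^{ik\cdot X}d\nu(k)$ has the coefficients $\sum_jE_jP_j$ and $\sum_jE_jQ_j$, where
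\begin{gather*}
E_j=\int\!\!\int_0^1ik_j\,e^{i\tau k\cdot X}\otimes e^{i(1-\tau)k\cdot X}\,d\tau\,d\nu(k).
\end{gather*}
This integral converges absolutely in $\cE$. Hence the set contains all quantum potentials.

(2) Since $[w,w^*]=(q^{-2}-1)(1+w^*w)$, the Jacobi identity gives $[w,v]-[w^*,u]=(q^{-2}-1)(w^*u+vw)$, that is,
\begin{gather*}
q^2wv-vw=w^*u-q^2uw^*.
\end{gather*}
Multiply by $t$ on both sides, and use $qtw=wt=s$ and $tw^*=qw^*t=s^*$.
\end{proof}

By \eqref{chain.cl} and continuity, for $y\in\C$,
\begin{gather}\label{diag}
\sigma(P)(y,y)=\partial_w\sigma(\omega)(y),\qquad\sigma(Q)(y,y)=\partial_{\bar w}\sigma(\omega)(y).
\end{gather}

\begin{Theorem}\label{thm.est}
Let $\omega$ be an elliptic quantum potential. There are $C>0$ and $q_0<1$ such that, for all $q\in[q_0,1)$:
\begin{enumerate}
\item[$(1)$] $L_0(a)\leq CL_\omega(a)$ for all $a\in\Lip$.
\item[$(2)$] $\|D_\omega\xi\|\leq C\|D_0\xi\|$ and $\|D_0\xi\|\leq C\big(\|D_\omega\xi\|+\|\xi\|\big)$ for all $\xi$ in the domain of $D_0$.
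\end{enumerate}
\end{Theorem}

\begin{proof}
We first establish two facts about the symbols of $P$, $Q$, $U$, $V$, which we denote by $\mathsf P$, $\mathsf Q$, $\mathsf U$, $\mathsf V$. We have $\mathsf U(y,y')=s(y)t(y')-t(y)s(y')$ and $\mathsf V=\overline{\mathsf U}$. The zero set $\Sigma$ of $\mathsf U$ is the union of the diagonal of $\C\times\C$ and $\partial Y\times\partial Y$. On the first part we use \eqref{diag} and ellipticity, and on the second part $\mathsf P=\mathsf Q=0$. This gives
\begin{gather}\label{on}
|1+\mathsf P|>|\mathsf Q|\qquad\text{on }\Sigma.
\end{gather}
Let $\mathsf W=w+\sigma(\omega)$. By \eqref{chain.cl}, $(1+\mathsf P)\mathsf U+\mathsf Q\mathsf V=t(y)t(y')\big(\mathsf W(y)-\mathsf W(y')\big)$ on $\C\times\C$. This is non-zero for $y\neq y'$, since $\mathsf W$ is injective by Theorem~\ref{thm.metrics}. If exactly one of $y$, $y'$ lies in $\partial Y$, then by continuity the expression equals $\mathsf U(y,y')$, because $\sigma(\omega)$ is bounded. Hence
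\begin{gather}\label{off}
\text{the rows }(1+\mathsf P,\ \mathsf Q)\text{ and }(\mathsf V,\ -\mathsf U)\text{ are linearly independent off }\Sigma.
\end{gather}

(1) Consider the following matrix over $\cE$:
\begin{gather*}
M=\begin{pmatrix}1+P&Q\\Q^\sharp&1+P^\sharp\\V&-U\end{pmatrix}.
\end{gather*}
On $\Sigma$ the symbol of its upper $2\times2$ block has determinant $|1+\mathsf P|^2-|\mathsf Q|^2$. By \eqref{on} and \eqref{off}, the symbol of $M$ has rank two everywhere. The projective tensor square $\mathcal V$ of $C(Y)$ is a commutative Banach $*$-algebra with character space $Y\times Y$. Therefore the image $\mathsf M$ of $M$ in the matrices over $\mathcal V$ has the left inverse $(\mathsf M^*\mathsf M)^{-1}\mathsf M^*$.

By Lemma~\ref{lem.symbol} and the universal property of the projective tensor product, left and right multiplications induce a homomorphism from $\mathcal V$ to the Banach algebra of bounded families of linear maps of $B(\ell^2)$, taken modulo null families. So there are uniformly bounded maps $M'_q$ with $\|M'_qM_q-1\|\to0$, and $M_q$ is uniformly bounded below for $q$ near~1. By Lemma~\ref{lem.chain}, $M_q$ sends $([w,a],[w^*,a])$ to $([W,a],[W^*,a],0)$. This proves (1).

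(2) Since $\cF\oplus\cF$ is a common core, and $J$ commutes with both operators and exchanges the summands of $H$, it suffices to treat vectors $(0,\xi)$ with $\xi\in\cF$. Take $u$, $v$ as in Lemma~\ref{lem.chain}. The norm of $v$ is not controlled by that of $u$, so we replace $v$ by
\begin{gather*}
v'=\hbar^{-1}(qw^*\xi-q^{-1}\xi w^*).
\end{gather*}
In the expansions of $\hbar^2\|u\|_2^2$ and $\hbar^2\|v'\|_2^2$ the mixed terms agree, by cyclicity of the trace. By \eqref{rel}, the remaining terms differ by $(q^2+q^{-2}-2)\|\xi\|_2^2=\hbar^2\|\xi\|_2^2$. This yields the Lichnerowicz-type identity
\begin{gather}\label{lich}
\|u\|_2^2=\|v'\|_2^2+\|\xi\|_2^2.
\end{gather}
Furthermore $v=q(v'+w^*\xi)=q^{-1}(v'+\xi w^*)$, so
\begin{gather*}
t(v-v')=(q-1)tv'+qs^*\xi,\qquad(v-v')t=(q^{-1}-1)v't+q^{-2}\xi s^*.
\end{gather*}
Thus for each $E\in\cI$ there is a constant $C_E$, independent of $q$ and $\xi$, such that
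\begin{gather}\label{error}
\|E(v-v')\|_2\leq C_E\big(\|\xi\|_2+\hbar\|v'\|_2\big).
\end{gather}
As $\hbar^{-1}[W,\xi]=(1+P)u+Qv$, the first inequality follows from \eqref{lich} and \eqref{error}.

For the second inequality, suppose that at some point of $Y\times Y$ a non-zero vector $(a,b)\in\C^2$ satisfies $(1+\mathsf P)a+\mathsf Qb=\mathsf Va-\mathsf Ub=0$. By \eqref{off} the point lies in $\Sigma$, and then $|a|<|b|$ by \eqref{on}. By compactness of $Y\times Y\times S^3$, there are $\Lambda,\delta>0$ such that
\begin{gather*}
\Lambda|(1+\mathsf P)a+\mathsf Qb|^2+\Lambda|\mathsf Va-\mathsf Ub|^2+|b|^2-|a|^2\geq2\delta\big(|a|^2+|b|^2\big)
\end{gather*}
on $Y\times Y\times\C^2$. This is an inequality in $M_2(C(Y\times Y))$. Left and right multiplications on $\HS$ induce two commuting $*$-homomorphisms of $C(Y)$, and hence a $*$-homomorphism of $C(Y\times Y)$, into the $C^*$-algebra of bounded families of operators on $\HS$ modulo null families. It sends $\sigma(E)$ to the class of $E$, and it preserves positivity. So, for $q$ near 1,
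\begin{gather*}
\Lambda\|(1+P)u+Qv'\|_2^2+\Lambda\|Vu-Uv'\|_2^2+\|v'\|_2^2-\|u\|_2^2\geq\delta\big(\|u\|_2^2+\|v'\|_2^2\big).
\end{gather*}
Here $\|v'\|_2\leq\|u\|_2$ by \eqref{lich}. By Lemma~\ref{lem.chain}, $(1+P)u+Qv'=\hbar^{-1}[W,\xi]-Q(v-v')$ and $Vu-Uv'=U(v-v')$. Using \eqref{error} we conclude that
\begin{gather*}
\delta\big(\|u\|_2^2+\|v'\|_2^2\big)\leq C'\big(\|\hbar^{-1}[W,\xi]\|_2^2+\|\xi\|_2^2+\hbar^2\|v'\|_2^2\big).
\end{gather*}
For $q$ near 1 the last term is absorbed by the left hand side.
\end{proof}

\section{The classical limit}

In this section we write $H_q$ for $H$, and we compare it with $H^{\rm cl}$. The formulae \eqref{monomials} also define linearly independent elements of $H^{\rm cl}$. Their span $\cP^{\rm cl}$ is dense: each of its summands contains $t^2f$ for every polynomial $f$ in $\sigma(X)$. Order the monomials in each summand by increasing $n$, in a way independent of $q$, and apply the Gram--Schmidt process in $H_q$ and in $H^{\rm cl}$. Matching the resulting bases gives even unitaries
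\begin{gather*}
I_q\colon H_q\to H^{\rm cl},
\end{gather*}
which map $\cP^n$ onto its classical counterpart.

\begin{Theorem}\label{thm.main}
Let $g$ be any smooth Riemannian metric on $S^2$. There exist an elliptic quantum potential $\omega$ and $\lambda>0$ such that $g$ is isometric to $\lambda^2g_{\sigma(\omega)}$. For any such choice, identify the Dirac operator $D_g$ of $g$ with $\lambda^{-1}D^{\rm cl}_{\sigma(\omega)}$, and put $D_q=\lambda^{-1}D_{\omega_q}$. Then:
\begin{enumerate}
\item[$(1)$] For each $q$, $(\mathcal B(1-z;q),H_q,D_q,\gamma,J)$ is a real spectral triple of ${\rm KO}$-dimension two that satisfies Poincar\'e duality, and $\lambda D_q$ is an inner fluctuation of the D\k{a}browski--Sitarz operator in the sense of Theorem~{\rm\ref{thm.triple}(2)}.
\item[$(2)$] As $q\to1$, $I_qJI_q^{-1}$ converges strongly to the charge conjugation $(\xi_+,\xi_-)\mapsto(-\bar\xi_-,\bar\xi_+)$. For every polynomial $a$ in the $X_j$,
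\begin{gather*}
I_qa_qI_q^{-1}\to\sigma(a),\qquad I_q[D_q,a_q]I_q^{-1}\to[D_g,\sigma(a)]
\end{gather*}
strongly, and the norms of these operators converge to the norms of their limits.
\item[$(3)$] $\big\|I_q(D_q-i)^{-1}I_q^{-1}-(D_g-i)^{-1}\big\|\to0$ as $q\to1$.
\item[$(4)$] For $q$ near $1$, the seminorm $a\mapsto\|[D_q,a]\|$ on $\Lip$ defines a compact quantum metric space. As $q\to1$, these spaces converge to $(S^2,g)$ in the quantum Gromov--Hausdorff distance.
\end{enumerate}
\end{Theorem}

\begin{proof}
The existence of $\omega$ and $\lambda$ follows from Theorem~\ref{thm.metrics}, and (1) follows from Theorem~\ref{thm.triple}. By rescaling we may assume that $\lambda=1$. As before, $\mathsf W=w+\sigma(\omega)$.

(2) By Lemma~\ref{lem.symbol} the Gram matrices of the monomials converge, so $I_q$ applied to a monomial converges to the classical monomial. For $a\in\cC$, the same lemma shows that the norm of $a_qt$ and its inner products with monomials converge to those of $\sigma(a)t$. Thus $I_q(a_qt)\to\sigma(a)t$, in either summand. More generally,
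\begin{gather}\label{strong}
I_q\big(E(a_qt)\big)\longrightarrow\sigma(E)|_{\rm diag}\,\sigma(a)\,t,\qquad E\in\cE,\quad a\in\cC.
\end{gather}
Indeed, by density it suffices to take $E=b\otimes b'$, where $b'$ is null or a monomial in $s$, $s^*$, $t$. In the second case $tb'=q^jb't$ for some $j$. This gives the strong convergence of left multiplications by elements of $\cC$. The claim about $J$ holds since the adjoint of a monomial is a monomial times a power of $q$.

By \eqref{rel},
\begin{gather*}
[w,t]=(1-q^{-1})s,\qquad[w,s]=(q-1)s^2t^{-1},\qquad[w,s^*]=(q^{-1}-1)t^{-1}+(1-q)t.
\end{gather*}
After division by $\hbar$, the coefficients tend to those of $\{w,t\}=-s/2$, $\{w,s\}=-s^2t^{-1}/2$ and $\{w,\bar s\}=(t^{-1}+t)/2$. Let $\xi=s^{(k)}t^j$ with $j\geq1$. By the Leibniz rule, $u=\hbar^{-1}[w,\xi]$ and $v=\hbar^{-1}[w^*,\xi]$ are polynomials in $s$, $s^*$, $t$ whose coefficients are continuous at $q=1$, and their symbols are $\{w,\xi\}$ and $\{\bar w,\xi\}$. By \eqref{chain} and \eqref{diag},
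\begin{gather}\label{comm}
\hbar^{-1}[W,\xi]=u+Pu+Qv
\end{gather}
belongs to $\cC$ and has the symbol $\{\mathsf W,\xi\}$. The same applies to $W^*$. Every polynomial in the $X_j$ is a combination of $1$ and such monomials, so (2) follows from \eqref{strong} and Lemma~\ref{lem.symbol}.

(3) Let $\xi$ be a monomial in $\cP_-$. Then $u\in\cP_+$, and $tu$, $ut$, $tv$, $vt$ belong to $\cC t$. Since $P,Q\in\cI$, \eqref{strong} applies to each term of \eqref{comm}. The same argument works for $\cP_+$. Thus, for every monomial $\xi\in\cP$, the vector $I_qD_q\xi$ converges in $H^{\rm cl}$ to the classical differential expression applied to $\xi$. As $D_g$ is the adjoint of its restriction to compactly supported smooth spinors on $\C$, the space $\cP^{\rm cl}$ lies in the domain of $D_g$, and
\begin{gather}\label{graph}
I_q\xi\to\xi,\qquad I_qD_q\xi\to D_g\xi.
\end{gather}
For $\omega=0$ this shows that $\cP^{\rm cl}$ is a union of finite-dimensional $D_0^{\rm cl}$-invariant subspaces, so it is a core of $D_0^{\rm cl}$. Passing to the limit in Theorem~\ref{thm.est}(2), we obtain $\|D_g\xi\|\leq C\|D_0^{\rm cl}\xi\|$ on $\cP^{\rm cl}$. The closure of $\cP^{\rm cl}$ in the graph norm of $D_g$ therefore contains the domain of $D_0^{\rm cl}$, and with it $C_c^\infty(\C)\oplus C_c^\infty(\C)$. So $\cP^{\rm cl}$ is a core of $D_g$.

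Put $R_q=I_q(D_q-i)^{-1}I_q^{-1}$ and $R=(D_g-i)^{-1}$. By \eqref{graph}, $R_q\to R$ on the dense subspace $(D_g-i)\cP^{\rm cl}$, and hence strongly. Likewise $R_q^*\to R^*$ strongly. Let $\Pi_n$ be the projection onto $I_q(\cP^n)$; it has finite rank and does not depend on $q$. Lemma~\ref{lem.spec} and Theorem~\ref{thm.est}(2) give
\begin{gather*}
\|(1-\Pi_n)R_q\|\leq\frac{\|D_0(D_q-i)^{-1}\|}{n+1}\leq\frac{2C}{n+1},\qquad q\geq q_0,
\end{gather*}
and the same bound holds for the strong limit $R$. For fixed $n$, $\|\Pi_n(R_q-R)\|=\|(R_q^*-R^*)\Pi_n\|\to0$. This proves (3).

(4) The first statement follows from Theorem~\ref{thm.est}(1) and Lemma~\ref{lem.ball}. Let $B_q$ be the set of compact self-adjoint $a\in\Lip$ with $L_\omega(a)\leq1$. Let $L_g$ denote the Lipschitz constant for $g$, and let $B$ be the compact set of real functions $f$ on $S^2$ with $L_g(f)\leq1$ and $f(\infty)=0$.

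We claim that if $q_j\to1$ and $a_j\in B_{q_j}$, then there is $b\in\cC$ with $\sigma(b)\in B$ such that $\|a_j-b_{q_j}\|\to0$ along a subsequence. By Theorem~\ref{thm.est}(1), Lemma~\ref{lem.ball} applies to $a_j/C$, and $\kappa\to2$. Pass to a subsequence along which, for each $k\geq0$, the functions representing $a_j^{[k]}$ converge uniformly to some $F_k$. Then $F_k(\pi/2)=0$, and $F_k(0)=0$ for $k\geq1$. The family $F_k(\arccos t)S^k$ belongs to $\cC$: the function $F_k(\vartheta)$ is a uniform limit of continuous multiples of $\sin^k\vartheta$, and $(1-t^2)^{k/2}S^k-s^k$ is null. Its symbol vanishes on $\partial Y$. The Fej\'er sums $b^M\in\cC$ of these families and their adjoints satisfy
\begin{gather*}
\limsup_j\|a_j-b^M_{q_j}\|\leq2C\varepsilon_M.
\end{gather*}
By Lemma~\ref{lem.symbol}, the $\sigma(b^M)$ form a Cauchy sequence. Their limit $f$ is a real continuous function on $S^2$ with $f(\infty)=0$, and any $b\in\cC$ with $\sigma(b)=f$ satisfies $\|a_j-b_{q_j}\|\to0$. For fixed combinations $\xi$, $\eta$ of monomials we have
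\begin{gather*}
|\langle D_{q_j}\eta,a_j\xi\rangle-\langle\eta,a_jD_{q_j}\xi\rangle|\leq\|\xi\|\|\eta\|.
\end{gather*}
By \eqref{strong} and \eqref{graph}, the same inequality holds for $D_g$ and $f$ on the core $\cP^{\rm cl}$, and hence on the whole domain. So the distributional gradient of $f$ is bounded by 1, and $f\in B$. This proves the claim.

Fix $\varepsilon>0$. By smoothing and $C^1$-approximation, there are self-adjoint polynomials $a^1,\ldots,a^m$ in $X_1,X_2,X_3$, without constant terms, whose symbols $f^i$ satisfy $L_g(f^i)<1$ and are $\varepsilon$-dense in $B$. For $q$ near 1, $a^i_q\in B_q$ by (2), and the $a^i_q$ are $2\varepsilon$-dense in $B_q$ by the claim and Lemma~\ref{lem.symbol}.

Let $\mathcal R$ be the set of pairs $(\phi,\psi)$ of states of $\cK^+$ and $C(S^2)$ such that $|\phi(a_q^i)-\psi(f^i)|\leq\varepsilon$ for all $i$. The compact convex set of all vectors $(\phi(a_q^i))_i\in\R^m$ has the support function $r\mapsto\max\operatorname{spec}\big(\sum r_ia^i_q\big)$. By Lemma~\ref{lem.symbol} this tends to $\max\sum r_if^i$. Hence these sets converge to their classical counterpart in the Hausdorff distance, and for $q$ near 1 the relation $\mathcal R$ projects onto both state spaces. For self-adjoint $a$ and real $f$ put
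\begin{gather*}
\Gamma(a,f)=\frac1{3\varepsilon}\sup_{(\phi,\psi)\in\mathcal R}|\phi(a)-\psi(f)|.
\end{gather*}
This is a norm-continuous seminorm with $\Gamma(1,1)=0$ and $\Gamma(1,0)\neq0$. For each $a\in B_q$ there is $i$ with $\Gamma(a,f^i)\leq1$, and for each $f\in B$ there is $i$ with $\Gamma(a_q^i,f)\leq1$. Thus $\Gamma$ is a bridge in the sense of Rieffel. By \cite[Theorem 5.2]{Rie2}, the seminorm $\max\big(L_\omega(a),L_g(f),\Gamma(a,f)\big)$ defines a compact quantum metric space and has $L_\omega$ and $L_g$ as its quotients. For this seminorm, states related by $\mathcal R$ are at distance at most $3\varepsilon$. So the quantum Gromov--Hausdorff distance is at most $3\varepsilon$.
\end{proof}

\begin{Remark}
By Theorem~\ref{thm.main}(3), the eigenvalues of $D_q$ converge to those of $D_g$, with multiplicities. By Theorem~\ref{thm.est}(2), Lemma~\ref{lem.spec} and the min-max principle, the $k$-th eigenvalue of $1+|D_q|$ is bounded below by a fixed positive multiple of $\sqrt k$, for $q\geq q_0$. Dominated convergence then shows that the spectral actions converge: $\operatorname{Tr}f(D_q)\to\operatorname{Tr}f(D_g)$ for every continuous $f$ with $f(x)=O(|x|^{-r})$, $r>2$.
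\end{Remark}

\begin{Example}\label{ex.weyl}
Let $p$ be a real polynomial, independent of $q$, such that
\begin{gather}\label{ell}
p(0)=1,\qquad p(1)=0,\qquad p(z)-zp'(z)>0\quad\text{on }[0,1].
\end{gather}
Then $p(z)/z$ decreases on $(0,1]$ and 1 is a simple root. So $p$ is admissible for all $q$, and $\big(p(z)/(1-z)\big)^{1/2}=1+zr(z)$ with $r$ smooth on $[0,1]$. Hence $\omega_p=st\,r(t^2)$ is a quantum potential. Classically, with $z=t^2$ and $\theta=\arg w$, we have $W=(p(z)/z)^{1/2}e^{i\theta}$ and $h=(p-zp')/z$. Thus $\omega_p$ is elliptic. By Theorem~\ref{thm.main}, Brzezi\'nski's Dirac operators on $\B$ and the associated quantum metric spaces converge to those of the sphere with the rotationally symmetric metric
\begin{gather*}
g=\frac{dz^2}{zp(z)}+\frac{4zp(z)}{\big(p(z)-zp'(z)\big)^2}\,d\theta^2,\qquad0<z<1.
\end{gather*}
Conditions \eqref{ell} hold, for instance, for $p(z)=1-z^n$, and $n=1$ gives the round unit sphere.
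\end{Example}

\begin{Remark}
There is no conflict with the rigidity theorem of Hawkins \cite[Section 3]{Haw}, which assumes a deformation of the whole differential graded algebra of forms. Theorem~\ref{thm.main} shows that the reality and order-one conditions, together with Poincar\'e duality, put no restriction on a metric on $S^2$. We make no claim about Connes' regularity and orientability conditions.
\end{Remark}

\section{Outlook}

Theorem~\ref{thm.triple} applies to every admissible polynomial, while Example~\ref{ex.weyl} requires ellipticity. If $p-zp'$ vanishes somewhere in $(0,1)$, then the limiting differential operator degenerates along a circle. It would be interesting to find the limit of the quantum spectra in this case, and in the case of the teardrops, whose polynomials acquire a multiple root at $q=1$.

The proof of Theorem~\ref{thm.est} uses compactness and gives no rate of convergence. Its ingredients are a chain rule, a relation between derivatives and a Lichnerowicz-type identity, and one may look for their analogues on quantum flag manifolds of higher dimension. It remains to be determined which metrics are reached there by inner fluctuations.

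\end{document}
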